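\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\fr}{\mathfrak}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\title{Finite Generation and Singularities of the Affine Closure of $T^*(G/U_P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon identified the functions on $T^*(G/U_P)$, for a parabolic subgroup $P$ of a reductive group $G$, with a ring of invariants of the universal centralizer. We compute an associated graded of this ring and deduce that it is finitely generated in every characteristic which his theorem allows. Over $\mathbb{C}$, we show that its spectrum has terminal symplectic singularities for all $G$ and $P$. The same results hold for the genus zero Moore--Tachikawa varieties of every reductive group.
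\end{abstract}

\maketitle

\section{Introduction}

This article strengthens Gannon's description \cite[Theorem 1.1]{Gan} of the ring of functions on $T^*(G/U_P)$ to a structure theorem for its spectrum, Theorem \ref{main}. Our method applies to a larger family of rings, and so also shows that the Moore--Tachikawa varieties constructed by Ginzburg and Kazhdan have terminal symplectic singularities in all types (Corollary \ref{MT}).

We begin with the notation needed for the statement. Let $G$ be a connected reductive group over an algebraically closed field $k$. We make the same assumption on the characteristic as \cite{Gan}; it is recalled in Section \ref{notation}, and it is vacuous for $\mathrm{GL}_n$. Let $P = U_P \rtimes L$ be a parabolic subgroup, let $\fr{c}_L := \Spec \cO(\fr{l})^L$, and let $J_G$ be the universal centralizer of $G$. Gannon's theorem, which extends one of Ginzburg and Kazhdan \cite{GK}, is an isomorphism
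\begin{equation}\label{gannon}
\cO(T^*(G/U_P)) \cong \cO(G \times L \times \fr{c}_L)^{J_G}.
\end{equation}
Each side is a ring of invariants for a nonreductive group, so \eqref{gannon} does not by itself produce a variety. We prove:

\begin{Theorem}\label{main}
Let $Z$ be the spectrum of the algebra \eqref{gannon}.
\begin{enumerate}
\item The algebra \eqref{gannon} is finitely generated.
\item The map $Z \to \fr{c}_L$ is flat with integral fibers. The quotient $(G \times L \times \fr{c}_L)/J_G$ is an open subset of $Z$ which meets every fiber in a dense $G \times L$-orbit.
\item If $k = \mathbb{C}$, then $Z$ has $\mathbb{Q}$-factorial terminal symplectic singularities. In particular, it is Gorenstein with rational singularities, and its singular locus has codimension at least four.
\end{enumerate}
\end{Theorem}

Parts (1) and (2) follow from a finer result, Proposition \ref{leading}, which determines an associated graded of \eqref{gannon} in terms of line bundles on Grothendieck--Springer resolutions.

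The scheme $Z$ is called a \textit{partial implosion} in \cite{BDGHZ}, where it is conjectured to be a variety. We review what is known over $\mathbb{C}$. When $P$ is a Borel subgroup, finite generation is due to \cite{DKS} for $\mathrm{SL}_n$ and to \cite{GR} in general, and the singularities were shown to be symplectic in \cite{Jia} for $\mathrm{SL}_n$ and in \cite{Gan2} in general. Fu and Liu \cite{FL} treat horospherical spaces such as $G/[P,P]$. For arbitrary $P$ in $\mathrm{GL}_n$ or $\mathrm{SL}_n$, Gannon and Webster \cite{GW} obtain finite generation and symplectic singularities by realizing $Z$ as a Coulomb branch. The Moore--Tachikawa varieties of type A are also Coulomb branches \cite{BFN2}, and \cite{DG} studies symplectic singularities of relative Langlands duals for products of general linear groups. In all types, Ginzburg \cite[Theorem 1.3.2]{Gin} has given a finite generation criterion for ring objects in the derived Satake category. We expect it to cover our rings when $k = \mathbb{C}$, and we claim no novelty for finite generation in characteristic zero. Our main contributions are parts (1) and (2) in positive characteristic and part (3) for arbitrary $G$ and $P$, which to our knowledge are new. We use neither Coulomb branches nor the Satake equivalence.

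\subsection{Acknowledgments}
Several ideas below are borrowed. Our filtration is an algebraic counterpart of the one used to prove finite generation of Coulomb branches in \cite[Proposition 6.8]{BFN1}; compare also \cite{Gin}. Working one Weyl chamber at a time comes from \cite{GR}. Lemma \ref{local} is a local form of the blow-up description of the universal centralizer in \cite{BFM}. The elements built in Lemma \ref{n=0} are Schubert classes in the sense of \cite{KK}, and Demazure operators are applied to the universal centralizer in \cite{GG}. Controlling singularities through a birational map to an abelianized model is the strategy of \cite{Bel}; see also \cite{BF}. For $L = G$, the symplectic varieties $M$ of Section \ref{gluing} are due to Ginzburg and Kazhdan (unpublished), and are studied in \cite{Bie, CM}.

\section{Proof of the Main Theorem}

\subsection{Notation}\label{notation}
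Fix a pinning of $G$ with maximal torus $T$ and Borel subgroup $B$, and take $P$ and $L$ to be standard. We assume that $p = \operatorname{char} k$ satisfies condition (C4) of \cite{Ric}: $p$ is good, the quotient of the cocharacter lattice by the coroot lattice has no $p$-torsion, and there is a $G$-equivariant isomorphism $\fr{g} \cong \fr{g}^*$. We fix such an isomorphism. These conditions pass to Levi subgroups.

\subsubsection{Roots and Weights}
Let $\Lambda$ be the character lattice of $T$. The roots $\Phi$, the positive roots $\Phi^+$, the Weyl group $W$ and the dominant weights $\Lambda^+$ are always \textit{those of $L$}. Put
\[ S := \cO(\fr{t}), \qquad C := S^W = \cO(\fr{c}_L), \qquad K := \operatorname{Frac} S. \]
We write $z^\lambda$ for the function on $T$ given by $\lambda \in \Lambda$, and we denote the differential of a root $\alpha$ again by $\alpha \in S$. The simple roots of $G$ are linearly independent in $\fr{t}^*$ \cite[Section 2.2]{Ric} and $p$ is good. Hence distinct positive roots of $G$ generate distinct height one primes of $S$.

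Let $\delta := \prod_{\alpha \in \Phi^+} \alpha$. For $\lambda \in \Lambda^+$, with stabilizer $W_\lambda$, put $m_\alpha := \langle \lambda, \alpha^\vee \rangle$ and
\[ D_\lambda := \prod_{\alpha} \alpha^{m_\alpha}, \qquad d_\lambda := \prod_{m_\alpha > 0} \alpha^{m_\alpha - 1}, \qquad \delta_\lambda := \prod_{m_\alpha = 0} \alpha, \]
where the products are over $\Phi^+$. Then $D_\lambda$ is $W_\lambda$-invariant, $D_\lambda D_\mu = D_{\lambda + \mu}$, and $\delta d_\lambda = \delta_\lambda D_\lambda$.

The Demazure operators $\partial_\alpha := \alpha^{-1}(1 - s_\alpha) : S \to S$ and $\Sigma : S \to C$, $\Sigma(f) := \sum_{w \in W} w(f/\delta)$, are $C$-linear. Since $p$ is not a torsion prime for any Levi subgroup of $G$, by \cite{Dem} there is $\phi_\lambda \in S$ such that
\begin{equation}\label{projector}
f \longmapsto \sum_{w \in W_\lambda} w(\phi_\lambda f/\delta_\lambda)
\end{equation}
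sends $1$ to $1$. It is therefore a projector from $S$ onto $S^{W_\lambda}$.

\subsubsection{Kostant Sections}
Let $H$ be a standard Levi subgroup of $G$, with negative Borel subgroup $\overline{B}_H = T\overline{U}_H$. Let $x_H$ be the sum of its simple root vectors $x_\alpha$. We use the following facts from \cite[Sections 2.3 and 3]{Ric}; see also \cite[Section 2]{Ngo}.
\begin{itemize}
\item[(K1)] The quotient $\fr{c}_H = \fr{t}/W_H$ is an affine space, so $S$ is free over $\cO(\fr{c}_H)$. The set $x_H + \overline{\fr{b}}_H$ consists of regular elements. There is a section $\kappa_H$ of $\fr{h} \to \fr{c}_H$ for which $(u,c) \mapsto \Ad_u \kappa_H(c)$ is an isomorphism $\overline{U}_H \times \fr{c}_H \cong x_H + \overline{\fr{b}}_H$.
\item[(K2)] The centralizer $J_H$ of $\kappa_H$ is a smooth commutative group scheme over $\fr{c}_H$, and the action map $H \times \fr{c}_H \to \fr{h}_{\reg}$ is a $J_H$-torsor. Thus the centralizer of any family of regular elements is canonically the pullback of $J_H$.
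\item[(K3)] For any Borel subgroup $B' \supseteq T$ of $H$, the map $H \times^{B'} \fr{b}' \to \fr{h} \times_{\fr{c}_H} \fr{t}$ is an isomorphism over $\fr{h}_{\reg}$. If no root of $H$ vanishes at $t \in \fr{t}$, then the centralizer of $t$ in $H$ is $T$.
\end{itemize}

\subsubsection{Maps Between Universal Centralizers}
The group scheme $\wt{J}_H := J_H \times_{\fr{c}_H} \fr{t}$ is the centralizer of the family $t + x_H$, so by (K3) it lies in $B$. Projection gives a homomorphism $\tau_H : \wt{J}_H \to T \times \fr{t}$. Where no root of $H$ vanishes, $\tau_H$ is the canonical isomorphism with the centralizer of $t$. Hence $\tau_H$ is $W_H$-equivariant, and it embeds $\cO(\wt{J}_H)$ in $K[\Lambda]$. Being flat over $S$, the ring $\cO(\wt{J}_H)$ is the intersection of the following localizations.

\begin{Lemma}\label{local}
Let $\fr{q} \subseteq S$ be a prime of height one. If $\fr{q} = (\alpha)$ for a root $\alpha$ of $H$, then $\cO(\wt{J}_H)_{\fr{q}} = S_{\fr{q}}[\Lambda][(z^\alpha - 1)/\alpha]$. Otherwise $\cO(\wt{J}_H)_{\fr{q}} = S_{\fr{q}}[\Lambda]$.
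\end{Lemma}

\begin{proof}
The second case follows from (K3). In the first we may assume that $\alpha$ is simple. Only $\pm\alpha$ vanish at $\fr{q}$, so by the Jordan decomposition $t + x_\alpha$ is regular over $S_{\fr{q}}$. Its centralizer is flat and generically contained in $U_\alpha T$, so it is contained in $U_\alpha T$. Finally, for $s \in T$, the element $u_\alpha(y)s$ fixes $t + x_\alpha$ if and only if $z^\alpha(s) - 1 = y\,\alpha(t)$.
\end{proof}

Now suppose that $H \supseteq L$, and put
\[ \sigma_H := \kappa_L + (x_H - x_L) : \fr{c}_L \longrightarrow (x_H + \overline{\fr{b}}_H) \cap \fr{p}. \]
By (K1), $\sigma_H$ is conjugate to the pullback of $\kappa_H$, so its centralizer is $J_H \times_{\fr{c}_H} \fr{c}_L$. This group scheme is flat and generically contained in $P$, so it is contained in $P$. Projection to $L$ gives a homomorphism
\[ \eta_H : J_H \times_{\fr{c}_H} \fr{c}_L \longrightarrow J := J_L. \]
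We have $\tau_L \eta_H = \tau_H$, as one sees by conjugating a generic value of $\sigma_H$ into $\fr{t}$ by an element of $P \cap H$. By Lemma \ref{local}, $\eta_H$ is an isomorphism over the affine open set $\fr{c}_L^\circ \subseteq \fr{c}_L$ where no root of $G$ outside $\Phi$ vanishes.

\subsection{Gluing Along the Universal Centralizer}\label{gluing}
Here we formulate a generalization of Theorem \ref{main} and explain why it suffices. Fix $n \geq 0$, standard Levi subgroups $G_1, \dots, G_n$ of $G$ containing $L$, and signs $\varepsilon_i = \pm 1$. The product over $\fr{c}_L$ of the group schemes $J_{G_i} \times_{\fr{c}_{G_i}} \fr{c}_L$ acts on $N := G_1 \times \dots \times G_n \times J$ by
\[ (g_1, \dots, g_n, l) \longmapsto \Big(g_1 j_1, \dots, g_n j_n,\ l \prod_i \eta_{G_i}(j_i)^{-\varepsilon_i}\Big). \]
By (K2), the quotient $M$ exists, and the maps $\Ad_{g_i}\sigma_{G_i}$ make it a $J$-torsor
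\[ \pi : M \to Y := Y_1 \times_{\fr{c}_L} \dots \times_{\fr{c}_L} Y_n, \qquad Y_i := \fr{g}_{i,\reg} \times_{\fr{c}_{G_i}} \fr{c}_L. \]
The scheme $M$ is smooth over $\fr{c}_L$ with geometrically irreducible generic fiber. Thus the ring of invariants $R := \cO(M)$ is a normal domain. From now on, $Z := \Spec R$.

\begin{Theorem}\label{general}
For any choice of the $G_i$ and $\varepsilon_i$, the following hold.
\begin{enumerate}
\item The algebra $R$ is finitely generated.
\item The map $Z \to \fr{c}_L$ is flat with reduced fibers. The scheme $M$ is an open subset of $Z$ which is dense in every fiber, and its complement has codimension at least two.
\item If $k = \mathbb{C}$, then $Z$ has terminal symplectic singularities, and its singular locus has codimension at least four.
\end{enumerate}
\end{Theorem}

To deduce Theorem \ref{main}, take $(G_1, G_2) = (G, L)$ and $(\varepsilon_1, \varepsilon_2) = (1, -1)$. Then $M = (G \times L \times \fr{c}_L)/J_G$, where $j$ acts by $(g,l) \mapsto (gj, l\eta_G(j))$. The $J_G$-invariant map
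\begin{equation}\label{identification}
G \times L \times \fr{c}_L \to G \times^{U_P} \fr{p} = T^*(G/U_P), \qquad (g,l,c) \mapsto [gl^{-1}, \Ad_l \sigma_G(c)]
\end{equation}
induces a map $M \to T^*(G/U_P)_{\reg}$, where the subscript denotes the preimage of $\fr{g}_{\reg}$. This is a map of $L$-torsors covering a section of the natural map $(G \times^P \fr{p})_{\reg} \to Y_1$. That section is a closed embedding of varieties of the same dimension, and so is an isomorphism. Hence $M \cong T^*(G/U_P)_{\reg}$. The complement of $T^*(G/U_P)_{\reg}$ has codimension at least two \cite[Lemma 2.7]{Gan}, so we recover \eqref{gannon}, with the action made explicit.

Each fiber of $M \to \fr{c}_L$ is now a single $G \times L$-orbit. Moreover, given Theorem \ref{general}, the class group of $Z$ equals $\operatorname{Pic}(T^*(G/U_P)) = \operatorname{Pic}(G/U_P)$. This embeds in the finite group $\operatorname{Pic}(G)$, because $U_P$ has no nontrivial characters. Thus $Z$ is $\mathbb{Q}$-factorial, and Theorem \ref{general} implies Theorem \ref{main}.

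\subsection{Abelianization}\label{abelian}
Let $\wt{M}$ and $\wt{Y}$ be the base changes of $M$ and $Y$ along $\fr{t} \to \fr{c}_L$, and let $\wt{R} := \cO(\wt{M}) = S \otimes_C R$. The group $W$ and the operators $\partial_\alpha$ act on $\wt{R}$ through the first factor, and $\Sigma$ maps $\wt{R}$ to $R$.

Let $X \to \wt{Y}$ be the $T$-torsor induced from $\wt{M}$ by $\tau_L$. Then
\[ A := \cO(X) = \bigoplus_{\lambda \in \Lambda} A_\lambda, \qquad A_\lambda = H^0(\wt{Y}, \cL_\lambda), \]
where the sections of the line bundle $\cL_\lambda$ are the functions $\phi$ on $\prod_i G_i \times \fr{t}$ satisfying $\phi(gj) = \phi(g)\prod_i z^{\varepsilon_i\lambda}(j_i)$. The map $\wt{M} \to X$ is $W$-equivariant, and it is an isomorphism where $\delta \neq 0$. Therefore
\begin{equation}\label{sandwich}
A \subseteq \wt{R} \subseteq A[\delta^{-1}], \qquad w(A_\lambda) = A_{w\lambda}.
\end{equation}

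Say that a $C$-module is \textit{detected in codimension one} if none of its nonzero elements is killed by an ideal of height at least two. (The unit ideal has infinite height.) This property passes to submodules and to extensions.

\begin{Proposition}\label{A}
Let $\lambda, \mu \in \Lambda$.
\begin{enumerate}
\item The algebra $A^+ := \bigoplus_{\nu \in \Lambda^+} A_\nu$ is finitely generated.
\item The $S$-module $A_\lambda$ is nonzero and flat. For every point $c$ of the scheme $\fr{c}_L$, the map $A_\lambda \otimes_C k(c) \to H^0(\wt{Y}_c, \cL_\lambda)$ is injective.
\item The $C$-module $H^1(\wt{Y}, \cL_\lambda)$ is detected in codimension one.
\item If $\alpha \in \Phi$ and $\langle \lambda, \alpha^\vee \rangle, \langle \mu, \alpha^\vee \rangle \geq 0$, then the multiplication map $A_\lambda \otimes_S A_\mu \to A_{\lambda+\mu}$ is surjective after localizing at the prime $(\alpha)$.
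\end{enumerate}
\end{Proposition}

The proof uses one partial compactification of $\wt{Y}$ for each closed Weyl chamber $\Gamma \subseteq \Lambda$ of $G$. Let $B_i \supseteq T$ be the Borel subgroup of $G_i$ whose coroots are nonnegative on $\varepsilon_i\Gamma$, and put
\[ \wh{Y} = \wh{Y}_\Gamma := (G_1 \times^{B_1} \fr{b}_1) \times_{\fr{t}} \dots \times_{\fr{t}} (G_n \times^{B_n} \fr{b}_n). \]
This variety is smooth over $\fr{t}$ and projective over $\fr{t} \times \prod_i \fr{g}_i$. By (K3), it contains $\wt{Y}$ as an open subset. This subset contains the generic fiber over $\fr{t}$. It is also dense in every fiber, since the fibers are irreducible and $\wt{Y} \to \fr{t}$ is surjective. In particular, $Q := \wh{Y} \setminus \wt{Y}$ has codimension at least two.

\begin{Lemma}\label{vanishing}
The canonical bundle of $\wh{Y}_\Gamma$ is trivial. For $\lambda \in \Gamma$, the line bundle $\cL_\lambda$ extends to a globally generated line bundle on $\wh{Y}_\Gamma$ with no higher cohomology.
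\end{Lemma}

\begin{proof}
The variety $\wh{Y}$ is a vector bundle over $\mathcal{B} := \prod_i G_i/B_i$. It has $T^*\mathcal{B}$ as a subbundle, with trivial quotient $\fr{t}$. This gives the first claim.

The extension of $\cL_\lambda$ is the pullback of the globally generated line bundle on $\mathcal{B}$ whose sections satisfy $\phi(gb) = \phi(g)\prod_i z^{\varepsilon_i\lambda}(b_i)$. To check this we may take $n = 1$. An equivariant line bundle on $\wt{Y} = (G_1 \times \fr{t})/\wt{J}_{G_1}$ is determined by a character of $\wt{J}_{G_1}$. This character can be read off from the action of $T$ at the points $[1,t]$ with $t$ generic, and there the two bundles agree.

In good characteristic, the pullback to $T^*\mathcal{B}$ of a globally generated line bundle on $\mathcal{B}$ has no higher cohomology; see \cite{Bro} for $p = 0$ and \cite{KLT} for $p > 0$. Each graded piece of the pushforward of $\cO_{\wh{Y}}$ to $\mathcal{B}$ has a finite filtration whose subquotients are sums of symmetric powers of the tangent bundle. The vanishing on $\wh{Y}$ follows.
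\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
Choose $\Gamma$ containing $\lambda$. Since $Q$ has codimension at least two, $A_\lambda = H^0(\wh{Y}, \cL_\lambda)$.

(1) The monoid $\Lambda^+$ is a finite union of chambers, so it suffices to treat $\bigoplus_{\nu \in \Gamma} A_\nu$. Let $\nu_1, \dots, \nu_s$ generate the monoid $\Gamma$. By global generation, the total space of $\bigoplus_j \cL_{\nu_j}^{-1}$ is closed in the product of $\wh{Y}$ with an affine space, so it is proper over an affine variety. Its ring of functions is therefore finitely generated, and it surjects onto $\bigoplus_{\nu \in \Gamma} A_\nu$.

(2) Global generation gives $A_\lambda \neq 0$. By Lemma \ref{vanishing}, a \v{C}ech complex is a finite right resolution of $A_\lambda$ by flat $S$-modules. Hence $A_\lambda$ is flat and its formation commutes with base change, so that $A_\lambda \otimes_C k(c) = H^0(\wh{Y}_c, \cL_\lambda)$. The scheme $\wh{Y}_c$ is smooth over an Artinian scheme, so it has no embedded points. Since $\wt{Y}_c$ is dense in it, restriction is injective.

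(3) Let $\gamma \in H^1(\wt{Y}, \cL_\lambda)$ be killed by an ideal $I \subseteq C$ of height at least two. The part $Q'$ of $Q$ lying over $V(I)$ has codimension at least three in $\wh{Y}$, so $H^2_{Q'}(\wh{Y}, \cL_\lambda) = 0$. Together with $H^1(\wh{Y}, \cL_\lambda) = 0$, this gives injections
\[ H^1(\wt{Y}, \cL_\lambda) \hookrightarrow H^2_Q(\wh{Y}, \cL_\lambda) \hookrightarrow H^2_{Q \setminus Q'}(\wh{Y} \setminus Q', \cL_\lambda). \]
The local cohomology sheaves $\mathcal{H}^i_Q(\cL_\lambda)$ vanish for $i < 2$, so the last group is the group of sections of $\mathcal{H}^2_Q(\cL_\lambda)$ over $\wh{Y} \setminus Q'$. The ideal $I$ generates the unit ideal at each point of $Q \setminus Q'$, so the section defined by $\gamma$ vanishes.

(4) By flatness and the K\"unneth formula, $A_\lambda$ is the tensor product over $S$ of the corresponding modules for the individual $G_i$. So we may take $n = 1$. Using $W$, we may also take $\alpha$ simple. Let $H$ be the Levi subgroup with roots $\pm\alpha$, and let $\wt{Y}' := \fr{h}_{\reg} \times_{\fr{c}_H} \fr{t}$. By the proof of Lemma \ref{local}, the centralizers of $t + x_\alpha$ in $G_1$ and in $H$ coincide over $S_{(\alpha)}$. Over this ring we therefore have $\wt{Y} = G_1 \times^H \wt{Y}'$, compatibly with the line bundles.

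Our multiplication map is thus obtained by taking global sections of a map of quasicoherent sheaves on the affine variety $G_1/H$. That map of sheaves is associated with the multiplication map for $\wt{Y}'$. So we may take $G_1 = H$. Then $\wh{Y}$ is a subbundle of a trivial bundle on $\mathbb{P}^1$, so the pushforward of $\cO_{\wh{Y}}$ is a sum of bundles $\cO(j)$ with $j \geq 0$. Also $\cL_\lambda$ and $\cL_\mu$ are pulled back from bundles of nonnegative degree. The claim follows because $H^0(\cO(a)) \otimes H^0(\cO(b)) \to H^0(\cO(a+b))$ is surjective for $a, b \geq 0$.
\end{proof}

\subsection{Leading Terms}\label{leadingsection}
By \eqref{sandwich}, each $f \in \wt{R}$ is a finite sum of components $f_\lambda \in A_\lambda[\delta^{-1}]$. We call $\{\lambda : f_\lambda \neq 0\}$ the \textit{support} of $f$. It is $W$-stable if $f \in R$. The scheme-theoretic center of $L$ lies in $J$, so it acts on $M$. Hence $R$ is the direct sum of its parts supported on the cosets of $\mathbb{Z}\Phi$.

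Fix an injective linear map $h : \Lambda \to \mathbb{R}$ which is positive on $\Phi^+$. On a finite $W$-stable set, $h$ attains its maximum at a dominant weight. For $\lambda \in \Lambda^+$, let $R_{\leq\lambda}$ consist of the $f \in R$ with support in
\[ \{\mu \in \lambda + \mathbb{Z}\Phi : h(\mu) \leq h(\lambda)\}, \]
and let $R_{<\lambda}$ consist of those $f \in R_{\leq\lambda}$ with $f_\lambda = 0$. The displayed set contains only finitely many dominant weights. Thus $R_{<\lambda}$ is either zero or equal to $R_{\leq\lambda'}$ for the preceding dominant weight $\lambda'$ of the coset, and we may argue by induction on $\lambda$.

\begin{Proposition}\label{leading}
For every $\lambda \in \Lambda^+$, the map $f \mapsto D_\lambda f_\lambda$ is an isomorphism $R_{\leq\lambda}/R_{<\lambda} \cong A_\lambda^{W_\lambda}$. These maps form an isomorphism of algebras
\[ \gr R \cong \bigoplus_{\lambda \in \Lambda^+} A_\lambda^{W_\lambda}. \]
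\end{Proposition}

We first treat the case $n = 0$, then work in codimension one on $\fr{c}_L$, and finally use Proposition \ref{A}(3) to pass to all of $\fr{c}_L$.

Call $\xi \in \wt{R}$ a \textit{lift} of $a \in A_\lambda$ if $\xi_\lambda = a/d_\lambda$ and the rest of the support of $\xi$ lies in $(\lambda + \mathbb{Z}\Phi) \cap (\conv(W\lambda) \setminus W\lambda)$. If $a$ is $W_\lambda$-invariant and has a lift $\xi$, then $f := \Sigma(\phi_\lambda\xi)$ lies in $R_{\leq\lambda}$, and
\begin{equation}\label{symmetrize}
f_\lambda = \sum_{w \in W_\lambda} w\Big(\frac{\phi_\lambda\, a}{\delta_\lambda D_\lambda}\Big) = \frac{a}{D_\lambda}.
\end{equation}

\begin{Lemma}\label{n=0}
Proposition \ref{leading} holds for $n = 0$, that is, for $R = \cO(J)$ and $A_\lambda = Sz^\lambda$.
\end{Lemma}

\begin{proof}
Let $f \in R_{\leq\lambda}$. The element $D_\lambda f_\lambda$ is $W_\lambda$-invariant, and we first show that it has no pole along any $\alpha \in \Phi^+$. Put $O := S_{(\alpha)}$ and $y := (1 - z^{-\alpha})/\alpha$. By Lemma \ref{local}, the part of $f$ supported on $\lambda + \mathbb{Z}\alpha$ is $z^\lambda g$ for some
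\[ g \in O[y, (1 - \alpha y)^{-1}] \subseteq O[[y]]. \]
The support of $f$ is $s_\alpha$-stable, so it meets $\lambda + \mathbb{Z}\alpha$ only in weights $\lambda - j\alpha$ with $0 \leq j \leq m_\alpha$. Hence $g$ is a polynomial in $y$ of degree at most $m_\alpha$, necessarily with coefficients in $O$. Setting $z^{-\alpha} = 0$ gives $f_\lambda = g(1/\alpha)z^\lambda \in \alpha^{-m_\alpha}Oz^\lambda$, as required.

By \eqref{symmetrize}, it remains to find a lift of $z^\lambda$. The affine Weyl group $W \ltimes \mathbb{Z}\Phi$ acts on $\Lambda$, and on $K$ through $W$, hence on $K[\Lambda]$. For the reflection $s$ in the wall $\langle \cdot, \alpha^\vee \rangle = j$, the operator
\[ \partial_s := \alpha^{-1}(1 - s) = \frac{1 - z^{j\alpha}}{\alpha} + z^{j\alpha}\partial_\alpha \]
preserves $\wt{R}$, since $(1 - z^{j\alpha})/\alpha \in \wt{R}$ by Lemma \ref{local}.

Let $\fr{a}$ be the fundamental alcove, and let $w\fr{a}$ be the last alcove met by a segment from a point of $\fr{a}$ to $\lambda$. The walls separating these two alcoves are the $\langle \cdot, \alpha^\vee \rangle = j$ with $\alpha \in \Phi^+$ and $0 < j < m_\alpha$. Choose a reduced word $w = s_1 \cdots s_\ell$, put $\nu := w^{-1}\lambda \in \overline{\fr{a}}$, and expand
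\[ \xi := \partial_{s_1} \cdots \partial_{s_\ell}(z^\nu) \in \wt{R} \]
as a sum over subwords. The full word contributes $\pm z^\lambda/d_\lambda$, with one root in the denominator for each wall crossed. Every other subword contributes a $K$-multiple of $z^{u\nu}$ with $u < w$ in the Bruhat order.

Suppose that $su' < u'$ for a reflection $s$ with linear part $s_\alpha$. Then the wall of $s$ weakly separates $u'\nu$ from $0$, so $su'\nu$ lies on the segment from $u'\nu$ to $s_\alpha u'\nu$. By descending induction, $u\nu \in \conv(W\lambda)$ for all $u \leq w$. Each point of $W\lambda$ is strictly separated from $\fr{a}$ by at least $\ell$ walls, so $u\nu \notin W\lambda$ when $u$ has length less than $\ell$. Thus $\pm\xi$ is a lift of $z^\lambda$.
\end{proof}

We return to arbitrary $n$.

\begin{Lemma}\label{codimone}
Let $\lambda \in \Lambda^+$ and $a \in A_\lambda$. The ideal of those $s \in S$ for which $sa$ has a lift has height at least two.
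\end{Lemma}

\begin{proof}
We must lift $a$ after localizing at any prime $\fr{q}$ of height one. If $d_\lambda \notin \fr{q}$, then $a/d_\lambda$ is a lift. Otherwise $\fr{q} = (\alpha)$ with $\alpha \in \Phi^+$ and $m := m_\alpha \geq 2$.

Suppose first that the derived group of $G$ is simply connected. Then we can write $\lambda = \lambda_1 + \dots + \lambda_m$ with $\langle \lambda_j, \alpha^\vee \rangle = 1$. By Proposition \ref{A}(4), we may assume that $a = a_1 \cdots a_m$ with $a_j \in A_{\lambda_j}$. The element
\[ a_1\, \partial_\alpha(a_2) \cdots \partial_\alpha(a_m) \in \wt{R} \]
has $\lambda$-component $a/\alpha^{m-1}$. Its other weights are of the form $\lambda - j\alpha$ with $0 < j < m$, and these are not vertices of $\conv(W\lambda)$. Since $d_\lambda/\alpha^{m-1}$ is a unit at $\fr{q}$, we obtain a lift.

In general, choose a complement to the torsion subgroup in the quotient of the cocharacter lattice by the coroot lattice of $G$. This defines a central isogeny $G' \to G$ of degree prime to $p$, such that $G'$ has simply connected derived group. Passing to $G'$ changes neither $Y$ nor $A_\lambda$. It replaces $M$ by a torsor over $M$ for the kernel of the isogeny. The lift constructed for $G'$ has support in $\lambda + \mathbb{Z}\alpha \subseteq \Lambda$, so it is invariant under this kernel and descends.
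\end{proof}

\begin{proof}[Proof of Proposition \ref{leading}]
Twisting by the torsor $\pi$ is an exact functor from $J$-modules to quasicoherent sheaves on $Y$, because $Y$ is flat over $\fr{c}_L$. It sends $\cO(J)$ to $\cE := \pi_*\cO_M$, and it sends the submodule $Sz^\lambda \subseteq S \otimes_C \cO(J)$ to the pushforward of $\cL_\lambda$. The $\cO(J)_{\leq\lambda}$ are $J$-submodules, being kernels of maps to sums of the $J$-modules $Kz^\mu$. Their twists $\cE_{\leq\lambda} \subseteq \cE$ have global sections $R_{\leq\lambda}$. We define $\cE_{<\lambda}$ similarly.

By Lemma \ref{n=0}, the map $f \mapsto D_\lambda f_\lambda$ identifies $\cO(J)_{\leq\lambda}/\cO(J)_{<\lambda}$ with the image of the projector \eqref{projector} on $Sz^\lambda$. This projector is a map of $J$-modules. So $\gr_\lambda\cE := \cE_{\leq\lambda}/\cE_{<\lambda}$ is a direct summand of the pushforward of $\cL_\lambda$. Its global sections are $A_\lambda^{W_\lambda}$, and its $H^1$ is detected in codimension one by Proposition \ref{A}(3). We obtain an exact sequence
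\begin{multline*}
0 \to R_{<\lambda} \to R_{\leq\lambda} \to A_\lambda^{W_\lambda} \xrightarrow{\ \beta\ } H^1(Y, \cE_{<\lambda}) \\
\to H^1(Y, \cE_{\leq\lambda}) \to H^1(Y, \gr_\lambda\cE).
\end{multline*}

Assume inductively that $H^1(Y, \cE_{<\lambda})$ is detected in codimension one, and let $a \in A_\lambda^{W_\lambda}$. The ideal of Lemma \ref{codimone} meets $C$ in an ideal of height at least two. By \eqref{symmetrize}, this ideal of $C$ kills $\beta(a)$. Hence $\beta = 0$, which gives the required isomorphism. It also shows that $H^1(Y, \cE_{\leq\lambda})$ is an extension of modules detected in codimension one, so the induction continues. The isomorphisms are multiplicative because $D_\lambda D_\mu = D_{\lambda+\mu}$.
\end{proof}

\subsection{The Symplectic Form and Its Discrepancies}\label{discrepancy}
In this section $k = \mathbb{C}$, and our identification $\fr{g} \cong \fr{g}^*$ comes from a symmetric form $\langle\,,\rangle$. Fix any one of the varieties $\wh{Y}$.

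Let $v$ be a divisorial valuation of $\mathbb{C}(M)$ which is nonnegative on $R$. Choose a valuation $v'$ above $v$ on the $W$-Galois extension $\mathbb{C}(\wt{M}) = \mathbb{C}(X)$, and let $e$ be its ramification index. We normalize both valuations to have value group $\mathbb{Z}$. Since $\wt{R}$ is integral over $R$, the valuation $v'$ is nonnegative on $\wt{R}$. By properness, it therefore has a center $y \in \wh{Y}$.

\begin{Proposition}\label{estimate}
There is a symplectic form on $M$ whose top exterior power $\Omega_M$ satisfies, for every such $v$,
\[ e\,(1 + \ord_v \Omega_M) \geq \max(1, \operatorname{codim} y). \]
\end{Proposition}

We construct the form first.

\begin{Lemma}\label{form}
The one-form
\[ \theta := \sum_i \varepsilon_i \langle \sigma_{G_i}, g_i^{-1}dg_i \rangle + \langle \kappa_L, l^{-1}dl \rangle \]
on $N$ descends to $M$, and $\omega := d\theta$ is a symplectic form on $M$.
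\end{Lemma}

\begin{proof}
Replacing $g_i$ by $g_ij_i$ adds $\varepsilon_i\langle \sigma_{G_i}, j_i^{-1}dj_i \rangle$ to $\theta$. Both arguments of this pairing lie in $\fr{p}$, where the form is pulled back from $\fr{l}$. So the added term equals $\varepsilon_i\langle \kappa_L, \eta^{-1}d\eta \rangle$ with $\eta = \eta_{G_i}(j_i)$. Replacing $l$ by $l\eta^{-\varepsilon_i}$ subtracts the same term. Hence $\theta$ descends.

As $\theta$ is $G_i$-invariant, the map $M \to \fr{g}_i$ is, up to sign, a moment map for $\omega$. Next let $\phi \in C = \cO(\fr{l})^L$. Its gradient along $\kappa_L$ is a section of $\operatorname{Lie} J$, and so gives a vector field $\xi_\phi$ on $M$. In the left trivialization of the tangent bundle of $L \times \fr{l}$,
\[ d\langle x, l^{-1}dl \rangle\big((\xi, \dot{x}), (\xi', \dot{x}')\big) = \langle \dot{x}, \xi' \rangle - \langle \dot{x}', \xi \rangle - \langle x, [\xi, \xi'] \rangle. \]
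It follows that $\omega(\xi_\phi, \cdot) = -d\phi$.

A tangent vector in the kernel of $\omega$ is therefore killed by the differentials of the maps to the $\fr{g}_i$ and to $\fr{c}_L$, so it is tangent to a fiber of $\pi$. Gradients identify $T^*\fr{c}_L$ with $\operatorname{Lie} J$ (see \cite[Section 3.4]{Ric}), so this vector is a value of some $\xi_\phi$. Then $d\phi$ vanishes at that point of $M$. Since $M \to \fr{c}_L$ is smooth, $d\phi$ vanishes at its image in $\fr{c}_L$, and so the vector is zero.
\end{proof}

In the setting of Theorem \ref{main}, substituting \eqref{identification} shows that $\theta$ is the Liouville form of $T^*(G/U_P)$.

\begin{proof}[Proof of Proposition \ref{estimate}]
Choose a basis $\lambda_1, \dots, \lambda_r$ of $\Lambda$, nonzero elements $a_j \in A_{\lambda_j}$, and a nowhere vanishing top form $\Omega_{\wh{Y}}$ on $\wh{Y}$. The form
\[ \Omega_X := \Omega_{\wh{Y}} \wedge d\log a_1 \wedge \dots \wedge d\log a_r \]
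is unchanged if the $a_j$ are multiplied by nonzero rational functions on $\wh{Y}$. It is therefore a nowhere vanishing top form on the $T$-torsor $X$.

The ramification divisor of $\wt{M} \to M$ is the divisor of $\delta$, since this holds for $\fr{t} \to \fr{c}_L$. The same is true of $\wt{M} \to X$. Indeed, \'etale locally on $\wt{Y}$ this map is a base change of $\tau_L$, and by Lemma \ref{local} the determinant of $\tau_L$ on Lie algebras is a nonzero scalar multiple of $\delta$. So the pullbacks of $\Omega_M$ and $\Omega_X$ to $\wt{M}$ differ by a unit of $\wt{R}$, on which $v'$ vanishes. The ramification formula now gives
\[ e\,(1 + \ord_v\Omega_M) = 1 + \ord_{v'}\Omega_X. \]

Let $c := \operatorname{codim} y$, and choose \'etale coordinates $y_1, \dots, y_d$ near $y$ such that $y_1, \dots, y_c$ vanish at $y$. Up to a unit at $y$, the form $\Omega_X$ is $y_1 \cdots y_c$ times
\[ d\log y_1 \wedge \dots \wedge d\log y_c \wedge dy_{c+1} \wedge \dots \wedge dy_d \wedge d\log a_1 \wedge \dots \wedge d\log a_r. \]
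This is a wedge of logarithmic one-forms, so it has at most a simple pole along $v'$. Hence $1 + \ord_{v'}\Omega_X \geq c$.

If $c = 0$, then $v'$ is trivial on $\mathbb{C}(\wh{Y})$. Choose nonzero $a_j' \in A_{-\lambda_j}$. Then $a_ja_j' \in \mathbb{C}(\wh{Y})$, so $v'(a_j) + v'(a_j') = 0$. Both terms are nonnegative by \eqref{sandwich}, so $v'(a_j) = 0$. Thus $\Omega_X$ is regular along $v'$, and $1 + \ord_{v'}\Omega_X \geq 1$.
\end{proof}

\subsection{Proof of the Main Theorem}
We prove the three parts of Theorem \ref{general} in order.

\subsubsection{Finite Generation}
Each $a \in A_\lambda$ with $\lambda \in \Lambda^+$ is a root of the monic polynomial $\prod_{w \in W_\lambda}(x - wa)$. The coefficients of this polynomial lie in the subalgebra $\gr R \subseteq A^+$ of Proposition \ref{leading}. So $A^+$ is integral over $\gr R$. By Proposition \ref{A}(1) and the Artin--Tate lemma, $\gr R$ is finitely generated. By induction on $\lambda$, representatives of finitely many homogeneous generators of $\gr R$ generate $R$.

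\subsubsection{The Fibers}
The graded pieces of $R$ are summands of the flat $C$-modules $A_\lambda$, so $R$ is flat over $C$. The sheaves $\gr_\lambda\cE$ are flat over $C$ for the same reason. For a point $c$ of $\fr{c}_L$, the map $R \otimes_C k(c) \to \cO(M_c)$ is therefore injective provided that each map
\[ H^0(Y, \gr_\lambda\cE) \otimes_C k(c) \to H^0(Y_c, \gr_\lambda\cE|_{Y_c}) \]
is injective. These maps are summands of the injections in Proposition \ref{A}(2).

We will use the following observation twice. If $f \in R$ and the open set $M_f$ is affine, then $M_f = Z_f$, since both have coordinate ring $R_f$. The map $\pi$ is affine, and $Y$ is open in the affine scheme obtained by dropping the regularity conditions. So the observation identifies $M$ with the open subset of $Z$ where all the maps $Z \to \fr{g}_i$ take regular values.

The injectivity above now says that $M_c$ is schematically dense in $Z_c$. In particular, $Z_c$ is reduced. Since $M$ contains the generic fiber of $Z$, flatness shows that $Z \setminus M$ has codimension at least two.

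\subsubsection{The Singularities}
Let $k = \mathbb{C}$. The variety $Z$ is normal and $Z \setminus M$ has codimension at least two. So $\omega$ extends to a symplectic form on the smooth locus, and $\Omega_M$ trivializes the canonical sheaf. Proposition \ref{estimate} gives $\ord_v\Omega_M \geq 0$ for every divisor $v$ over $Z$. Thus $Z$ has canonical singularities. They are rational \cite[Theorem 5.22]{KM}, so $Z$ is Gorenstein. On a variety with rational Gorenstein singularities, every two-form on the smooth locus extends to any resolution \cite[Theorem 4]{Nam1}. Hence $Z$ has symplectic singularities in the sense of \cite{Bea}.

By \cite{Nam2}, the singular locus of such a variety has no component of codimension three, and the variety is terminal if that locus has codimension at least four. It remains to exclude a singular point $\zeta \in Z$ of codimension two.

At such a point $Z$ has a Du Val singularity, so some $v$ centered at $\zeta$ has $\ord_v\Omega_M = 0$. Let $v'$, $e$ and $y$ be as in Section \ref{discrepancy}, and let $\fr{q}$ be the image of $y$ in $\fr{t}$. Let $b$ be the number of indices $i$ for which the image of $\zeta$ in $\fr{g}_i$ is not regular.

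Since $\zeta \notin M$, we have $b \geq 1$, and so $\fr{q} \neq 0$. Also $\zeta$ is not a generic point of its fiber over $\fr{c}_L$, so by flatness $\fr{q}$ has height exactly one. Each of the $b$ conditions of irregularity cuts out a proper closed subset in its own factor of the fiber of $\wh{Y}$ over $\fr{q}$. Proposition \ref{estimate} therefore gives
\[ e \geq \operatorname{codim} y \geq 1 + b \geq 2. \]

On the other hand, $e$ is the order of the inertia group of $v'$ in $W$, and this group fixes the divisor $V(\fr{q}) \subseteq \fr{t}$ pointwise. Being nontrivial, it equals $\{1, s_\alpha\}$ for some $\alpha \in \Phi$ with $\fr{q} = (\alpha)$. Hence $e = 2$ and $b = 1$, and $\zeta$ lies over $\fr{c}_L^\circ$.

Let $i$ be the unique irregular index. Over $\fr{c}_L^\circ$ the map $\eta_{G_i}$ is an isomorphism. So, over $\fr{c}_L^\circ$, the map from $M$ to the fiber product of the $Y_j$ with $j \neq i$ is a $G_i$-torsor, and in particular is affine. By the observation above, $M$ contains every point of $Z$ over $\fr{c}_L^\circ$ whose images in the $\fr{g}_j$ with $j \neq i$ are regular. Thus $\zeta \in M$, a contradiction. This completes the proof of Theorem \ref{general}, and with it the proof of Theorem \ref{main}. \qed

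\subsection{Corollary on Moore--Tachikawa Varieties}
For $n \geq 1$, let $J_G^{(n)}$ be the kernel of the multiplication map from the $n$-fold fiber power of $J_G$ to $J_G$. The scheme
\[ W_G^n := \Spec \cO(G^n \times \fr{c}_G)^{J_G^{(n)}} \]
is the Ginzburg--Kazhdan model for the variety which Moore and Tachikawa \cite{MT} attach to a sphere with $n$ punctures; see \cite{BFN2, Bie}.

\begin{Corollary}\label{MT}
For every $G$ as in Section \ref{notation} and every $n \geq 1$, the scheme $W_G^n$ is a normal affine variety which is flat over $\fr{c}_G$ with reduced fibers. If $k = \mathbb{C}$, it has terminal symplectic singularities, and so it has finitely many symplectic leaves.
\end{Corollary}

\begin{proof}
Take $L = G_1 = \dots = G_n = G$ and all $\varepsilon_i = 1$. Then $M = (G^n \times \fr{c}_G)/J_G^{(n)}$, and Theorem \ref{general} applies. A variety with symplectic singularities has finitely many leaves by \cite[Theorem 2.3]{Kal}.
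\end{proof}

\begin{Remark}
For $n = 1$, $G_1 = G$ and $\varepsilon_1 = -1$, we have $R = \cO(G \times J_L)^{J_G}$. By \cite[Corollary 2.8]{Gan}, this is the ring of functions on the partial Whittaker cotangent bundle. Theorem \ref{general}, applied to the Langlands dual group, therefore shows that the candidate proposed in \cite{Gan} for the relative Langlands dual of $T^*(G/L)$ has terminal symplectic singularities.
\end{Remark}

\end{document}
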